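\documentclass{amsart}

\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\def\scal#1#2{\langle #1, #2\rangle}
\def\R#1{\mathbb{R}^{#1}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\diver}{div}

\begin{document}

\title[Polynomial solutions of the $p$-Laplace equation]{On Lewis' conjecture for polynomial solutions of the $p$-Laplace equation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
By restricting a solution to the isotropic quadric, we prove that the $p$-Laplace equation in $\R{3}$ and $\R{4}$ has only affine polynomial solutions for every $p>1$, $p\ne2$. Consequently, its nonconstant real analytic solutions have no critical points. We obtain the same conclusions in $\R{n}$ when $p>2$ and $n\le 8$, and for every $n\ge3$ when $p\ge(3n+1)/4$.
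\end{abstract}

\maketitle

\section{Introduction}

This paper deals with polynomial and real analytic solutions of the $p$-Laplace equation
\begin{equation}\label{plaplace}
\Delta_p u:=|Du|^2\Delta u+\tfrac{p-2}{2}\scal{Du}{D|Du|^2}=0,\qquad p>1,\quad p\ne2 .
\end{equation}
A weak solution is real analytic away from its critical points \cite{Lewis77}. J.~L.~Lewis \cite{Lewis80} showed that in the plane a nonconstant solution is never analytic at a critical point. The first nonconstant Taylor term of a solution is again a solution, so in higher dimensions this non-vanishing property amounts to the following statement, formulated in \cite{Tk16}.

\begin{conjecture}\label{con}
If a real homogeneous polynomial $u$ of degree $m\ge2$ in $\R{n}$, $n\ge3$, satisfies \eqref{plaplace}, then $u\equiv0$.
\end{conjecture}

The conjecture is known for all $n$ and all $p>1$, $p\neq 2$, when $m\le4$. The case $m=2$ is in \cite{Lewis80}, the case $m=3$ is due to V.~G.~Tkachev \cite{Tk16}, and the case $m=4$ is due to Lewis and A.~Vogel \cite{LV}, who also settled $(n,m)=(3,5)$. Solutions built from isoparametric polynomials were excluded in \cite{Tk18}. Recently J.~J.~Manfredi and A.~Sobral \cite{MS} proved the conjecture in all degrees when $p\ge n-\frac1{13}$. To our knowledge, it has not been settled in any dimension $n\ge 3$. Our main result does this in the first two dimensions.

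\begin{theorem}\label{th:main}
Conjecture~\ref{con} holds for $n=3$ and $n=4$, in every degree $m\ge2$ and for every $p>1$, $p\ne2$.
\end{theorem}

Our second result lowers the threshold of \cite{MS} in every dimension, and for $p>2$ it leaves only finitely many degrees in each dimension.

\begin{theorem}\label{th:high}
Conjecture~\ref{con} holds in each of the following cases:
\begin{enumerate}
\item[(i)] $p>2$ and $3n\le 4(m+1)$;
\item[(ii)] $p>2$, $n\le8$ and $m$ is arbitrary;
\item[(iii)] $p\ge (3n+1)/4$ and $m$ is arbitrary.
\end{enumerate}
\end{theorem}

Applying these theorems to the highest homogeneous part of a polynomial, or to the first nonconstant Taylor term of an analytic function, we get

\begin{corollary}
Let $n\ge3$, $p>1$, $p\ne2$. Suppose that $n\le4$, or that $n\le8$ and $p>2$, or that $p\ge(3n+1)/4$. Then every real polynomial solution of \eqref{plaplace} is affine, and a nonconstant real analytic solution in a domain of $\R{n}$ has no critical points.
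\end{corollary}

\begin{remark}
We do not prove the whole conjecture. A counterexample must have $m\ge5$ and satisfy either $1<p<2$ and $n\ge5$, or $2<p<(3n+1)/4$ and $m\le(3n-5)/4$.
\end{remark}

\begin{remark}
Although the proof of Theorem~\ref{th:main} takes place in $\CC^4$, the theorem is false for polynomials with complex coefficients, see Proposition~\ref{pro:example}.
\end{remark}

In section~\ref{sec:prelim} we write the equation on the sphere and determine certain complex solutions with many symmetries. Theorem~\ref{th:high} is proved in section~\ref{sec:high}. Its part (iii) starts from two ideas of \cite{Tk16} and \cite{MS} respectively: to evaluate the equation at a maximum point on the sphere, and to use Bernstein's inequality on the great circles through that point. In section~\ref{sec:main} we study the curve which a solution cuts on the isotropic quadric $\PP^1\times\PP^1$. Its Newton polygons show that it is a union of lines, and the residue theorem on one of these lines then yields Theorem~\ref{th:main}.

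\section{Preliminaries}\label{sec:prelim}

\subsection{The equation on the sphere}
Let $u\not\equiv0$ be a real homogeneous polynomial solution of degree $m$. Denote by $\nabla$ and $\Delta_S$ the covariant derivative and the Laplacian of the unit sphere $S$, and put $\lambda=m(m+n-2)$. On $S$ we have $|Du|^2=m^2u^2+|\nabla u|^2$ and $\Delta u=\Delta_Su+\lambda u$. Where $Du\ne0$, hence almost everywhere, \eqref{plaplace} becomes
\begin{equation}\label{sphere}
\Delta_Su+\lambda u+(p-2)\bigl(m(m-1)u+R\bigr)=0,
\end{equation}
with
$$
R=\frac{\nabla^2u(\nabla u,\nabla u)+m^2u|\nabla u|^2}{m^2u^2+|\nabla u|^2}.
$$
The function $u|_S$ is a sum of spherical harmonics of degree at most $m$. Together with Bochner's formula this gives, in $L^2(S)$,
\begin{equation}\label{spectral}
\begin{split}
\|\nabla u\|^2&\le\lambda\|u\|^2,\\
\|\nabla^2u\|^2&=\|\Delta_Su\|^2-(n-2)\|\nabla u\|^2\le(\lambda-n+2)\|\nabla u\|^2 .
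\end{split}
\end{equation}

\subsection{Complex solutions}
In the rest of this section $1<p<2$. Extend $\scal{\,}{}$ bilinearly to $\CC^n$. By a \emph{solution} we now mean a nonzero complex homogeneous polynomial satisfying \eqref{plaplace}, and $m$ denotes its degree. Put
$$
q=\tfrac12\scal xx,\qquad W=\scal{Du}{Du},\qquad X=\sum_i u_{x_i}\partial_{x_i},\qquad K=\tfrac{2}{2-p}\Delta u .
$$
Then
\begin{equation}\label{XW}
XW=KW,\qquad (2\Delta u-K)+(p-1)K=0 .
\end{equation}
In particular, the local flow of $X$ preserves each irreducible component of $\{W=0\}$. We also have $Xu=W$ and $Xq=mu$.

Consider an orthogonal splitting $x=(x',x'')\in\CC^{n_1}\oplus\CC^{n_2}$ with $n_1\ge2$, and let $a=\frac12\scal{x'}{x'}$, $b=\frac12\scal{x''}{x''}$.

\begin{lemma}\label{lem:factor}
Let $u$ be a solution.

\emph{(a)} If $f$ is irreducible and $f^2$ divides $u$, then $f$ divides $\scal{Df}{Df}$.

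\emph{(b)} One cannot have $u=a^rv$, where $r\ge1$, $a\nmid v$ and $\scal{x'}{Dv}\equiv\delta v \pmod a$ for some $\delta\ge0$. In particular, $q\nmid u$.
\end{lemma}

\begin{proof}
(a) Otherwise write $u=f^rv$, $r\ge2$, $f\nmid v$. At a general point of $\{f=0\}$ the leading term of $\Delta u$ is $r(r-1)f^{r-2}v\scal{Df}{Df}$, and that of $K=XW/W$ is twice as large. By \eqref{XW} this forces $p=1$.

(b) We would have $W=a^{2r-1}(2r(r+\delta)v^2+O(a))$. Near a point where $a=0$, $Da\ne0$ and $v\ne0$, we find modulo $a^r$ that
$$
\Delta u\equiv r(2r+2\delta+n_1-2)a^{r-1}v,\qquad
K\equiv\bigl((2r-1)(2r+\delta)+2r\delta\bigr)a^{r-1}v .
$$
Thus $2\Delta u-K\equiv(2r(n_1-1)+\delta)a^{r-1}v$. The numerical coefficients in $K$ and in $2\Delta u-K$ are both positive, contrary to \eqref{XW}. The last assertion is the case $n_2=0$.
\end{proof}

Let $z$ be a nonzero linear form in $x'$ with $\scal{Dz}{Dz}=0$. If $n_2=2$, let $\zeta$ be such a form in $x''$. If $n_2=1$, write $y=x''$.

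\begin{lemma}\label{lem:vertex}
Let $k,l\ge0$ be integers, and let $g$, $P$ denote polynomials.

\emph{(a)} If $n_2=1$, a solution $z^kg(y,a)$ is a multiple of $z^k$ or of $z^ky$.

\emph{(b)} If $n_1=n_2=2$, a solution $z^k\zeta^lP(a,b)$ is a multiple of $z^k\zeta^l$ or of $z^k\zeta^l(a+\gamma b)$ with $\gamma<0$. In the latter case $k\ne l$, and $W=2z^{2k}\zeta^{2l}\Phi(a,b)$, where $\Phi$ is a nonzero linear form proportional neither to $P$ nor to $a+b$. Moreover,
\begin{equation}\label{tausigma}
\tau:=\frac{1+\gamma}{1-\gamma}=c_1(l-k),\qquad
\sigma:=\frac{k+1+\gamma(l+1)}{1-\gamma}=c_2(k-l),
\end{equation}
where $c_1,c_2>0$ depend only on $m$ and $p$. In particular, $0<|\tau|<1$.
\end{lemma}

\begin{proof}
In both cases write $u=\pi P(a,b)$ with $\pi=z^k\zeta^l$ and $P$ homogeneous of degree $e=(m-k-l)/2$. In case (a) we put $l=0$ and allow $P$ to contain the factor $y=\sqrt{2b}$. We may assume that $e\ge1$. By Lemma~\ref{lem:factor}, $P$ is a constant times a product of distinct factors $a+\gamma b$, $\gamma\notin\{0,1\}$, and possibly, in case (a), one factor $y$. Differentiation gives
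\begin{gather*}
W=2\pi^2\Phi,\qquad \Phi=aP_a^2+bP_b^2+P(kP_a+lP_b),\\
X\pi=\pi^2(kP_a+lP_b),\qquad Xa=\pi A,\qquad Xb=\pi B,
\end{gather*}
where $A=2aP_a+kP$ and $B=2bP_b+lP$, so that $A+B=mP$. Here $\Phi$ is a binary form of degree $2e-1$. It does not vanish at the roots of $P$: at a root of $a+\gamma b$ it is a nonzero multiple of $a+\gamma^2b$, and if $y$ divides $P$, then $\Phi=bP_b^2\ne0$ at $b=0$.

Let $(a,b)\ne0$ be a root of $\Phi$. By \eqref{XW}, the vector $(A,B)$ is proportional to $(a,b)$ there. Since $A+B=mP\ne0$, we can normalize $a+b=1$, and then $G:=A-mPa$ vanishes at the root. If $a=0$, then $kP=A=0$, so $k=0$ and $\Phi=e(e+l)P^2\ne0$, a contradiction. Similarly $b\ne0$. On the line $a+b=1$ we have the identity
$$
4ab\,\Phi=G^2+P^2T,\qquad T=m^2ab-k^2b-l^2a .
$$
The quadratic $T$ has discriminant $((m-k)^2-l^2)((m+k)^2-l^2)\ne0$. Hence every root of $\Phi$ is a root of $T$ and is simple. So $2e-1\le2$. When $l=0$ we even have $2e-1\le1$, because one root of $T$ is then $b=0$. In both cases, therefore, $e=1$.

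Now let $P=a+\gamma b$ and $\kappa=k+\gamma l$. Then $\Phi=(\kappa+1)a+\gamma(\kappa+\gamma)b$, and $A\Phi_a+B\Phi_b=c\,\Phi$ for a constant $c$. Evaluation at $(-\gamma,1)$ gives $c=2(\kappa+1+\gamma)$. Evaluation at $(1,0)$ then gives
\begin{equation}\label{gamma}
(k_1+\gamma l_1)^2=k_1+\gamma^2l_1,\qquad k_1=k+1,\quad l_1=l+1 .
\end{equation}
Furthermore, $K=2\pi(2\kappa+1+\gamma)$ and $\Delta u=\pi(n_1+\gamma n_2+2\kappa)$, so \eqref{XW} reads
\begin{equation}\label{pgamma}
n_1-1+\gamma(n_2-1)+(p-1)(2\kappa+1+\gamma)=0 .
\end{equation}
In case (a), \eqref{gamma} yields $\gamma=-k/2$, and the left-hand side of \eqref{pgamma} is positive. This proves (a).

In case (b), \eqref{gamma} is the equation $ll_1\gamma^2+2k_1l_1\gamma+kk_1=0$. It has real roots and nonnegative coefficients, so $\gamma<0$. By \eqref{gamma}, $\sigma\ne0$. Equation \eqref{pgamma} becomes $2(p-1)\sigma=(p-2)\tau$, while $2\sigma=k-l+m\tau$ by definition. This gives \eqref{tausigma} with $c_1^{-1}=m+\frac{2-p}{p-1}$ and $c_2=\frac{2-p}{2(p-1)}c_1$, and it shows that $k\neq l$.
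\end{proof}

\subsection{Preliminary reductions in dimension four}
In $\CC^4$ we use the coordinates
$$
z,w=(x_1\pm \sqrt{-1}\,x_2)/\sqrt2,\qquad \zeta,\omega=(x_3\pm\sqrt{-1}\,x_4)/\sqrt2 .
$$
Thus $a=zw$, $b=\zeta\omega$, $q=a+b$ and $X=u_w\partial_z+u_z\partial_w+u_\omega\partial_\zeta+u_\zeta\partial_\omega$. The \emph{weight} of the monomial $z^{\alpha_1}w^{\alpha_2}\zeta^{\alpha_3}\omega^{\alpha_4}$ is $(k,l)=(\alpha_1-\alpha_2,\alpha_3-\alpha_4)$. Let $\Pi(u)$ be the convex hull of the weights occurring in $u$. It lies in the square $|k|+|l|\le m$, all of whose symmetries are induced by orthogonal maps. If $\Pi(u)$ is a segment, we regard it as its own edge.

For a vertex or an edge of $\Pi(u)$, the sum of the terms of $u$ with weights on it will be called the \emph{vertex form} or the \emph{edge form}. These forms are solutions. Indeed, they are limits of multiples of the solutions $u(sz,s^{-1}w,t\zeta,t^{-1}\omega)$. Up to the symmetries of the square, vertex forms are given by Lemma~\ref{lem:vertex}(b). Hence every vertex is either \emph{outer}, with $|k|+|l|=m$, or \emph{inner}, with $|k|+|l|=m-2$.

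By Lemma~\ref{lem:factor}, $u$ cuts a divisor $\Gamma(u)$ of bidegree $(m,m)$ on the quadric $Q=\{q=0\}\cong\PP^1\times\PP^1$ in $\PP^3$. Write
$$
u=z^mf(\xi,\eta,\rho),\qquad \xi=\zeta/z,\quad\eta=\omega/z,\quad\rho=q/z^2,
$$
and put $U=f|_{\rho=0}$, $V=f_\rho|_{\rho=0}$. In this chart $\Gamma(u)$ is given by $U=0$, and the lines on $Q$ are $\xi=\mathrm{const}$ and $\eta=\mathrm{const}$. A term of weight $(k,l)$ contributes to $U$ a multiple of $\xi^i\eta^j$, where
\begin{equation}\label{ij}
k=m-i-j,\qquad l=i-j .
\end{equation}
Since $q$ divides no vertex form, \eqref{ij} identifies $\Pi(u)$ with the Newton polygon of $U$, and the square with $[0,m]^2$.

The chain rule gives, at $z=1$,
\begin{align*}
\scal{D(z^mf)}{D(z^{m'}g)}&=f_\xi g_\eta+f_\eta g_\xi+mfg_\rho+m'gf_\rho-2\rho f_\rho g_\rho,\\
\Delta(z^mf)&=2(f_{\xi\eta}+mf_\rho-\rho f_{\rho\rho}).
\end{align*}
So $W=2U_\xi U_\eta$ on $\Gamma(u)$. At the points of $\Gamma(u)$ where this is not zero,
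$$
K=\frac{XW}{W}=2U_{\xi\eta}+\frac{U_\eta^2U_{\xi\xi}+U_\xi^2U_{\eta\eta}}{U_\xi U_\eta}+(4m-2)V .
$$
If the curve is written there as $\eta=\eta(\xi)$, it follows that $2\Delta u-K=2V-U_\eta\eta''/\eta'$. Define the polynomial $H(\xi,\eta)=2V+(p-1)K|_{z=1,\rho=0}$. By \eqref{XW},
\begin{equation}\label{curv}
H=U_\eta\,\eta''/\eta'\quad\text{at the points of $\Gamma(u)$ where }U_\xi U_\eta\ne0 .
\end{equation}

\section{Proof of Theorem~\ref{th:high}}\label{sec:high}

Suppose that $u\not\equiv 0$ is a real homogeneous solution of degree $m\geq 2$ and that $p>2$. By the results of \cite{Lewis80}, \cite{Tk16} and \cite{LV} quoted in the Introduction, $m\ge5$. In particular, (ii) follows from (i).

\begin{proof}[Proof of \textup{(i)}]
Multiply \eqref{sphere} by $u$ and integrate. By the first inequality in \eqref{spectral},
\begin{equation}\label{uR}
m(m-1)\|u\|^2\le-\int_S uR .
\end{equation}
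Where $g:=|\nabla u|\ne0$, write $mu=|Du|\cos\alpha$, $g=|Du|\sin\alpha$ and $h=\nabla^2u(\nabla u,\nabla u)/g^2$. Then
$$
uR=\frac g2\Bigl(g+g\cos2\alpha+\frac hm\sin2\alpha\Bigr)\ge\frac g2\Bigl(g-\sqrt{g^2+m^{-2}|\nabla^2u|^2}\Bigr).
$$
Where $g=0$ and $u\ne0$, we have $R=0$. Put $N=m+n-2$, so that $\lambda=mN$ and $\lambda-n+2=(m-1)N+m$. The Cauchy--Schwarz inequality, \eqref{spectral} and \eqref{uR} yield
\begin{equation}\label{N}
2(m-1)\le N\Bigl(\sqrt{1+m^{-2}\bigl((m-1)N+m\bigr)}-1\Bigr).
\end{equation}
The right-hand side increases with $N$. If $3n\le4(m+1)$, then $N\le(7m-2)/3$, so \eqref{N} holds with $N=(7m-2)/3$. After removing the square root, this says that
$$
36m^2(m-1)(10m-5)\le(7m-2)^2(7m^2-6m+2),
$$
or $m^2(17m^2-50m-114)+80m-8\le0$. This is false for $m\ge5$.
\end{proof}

\begin{proof}[Proof of \textup{(iii)}]
Put $d=n-1$, $\varepsilon=1/m$ and $\theta=(p-1)/d\ge3/4$. By (i), $3d\ge4m+2$. Normalize $u(x_0)=\max_S|u|=1$. Let $m^2t_1,\dots,m^2t_d\ge0$ be the eigenvalues of $-\nabla^2u(x_0)$, and let $t$ be the mean of the $t_i$. In normal coordinates $s_i$ along the eigenvectors,
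$$
R=m^4\sum t_i^2(1-t_i)s_i^2+O(|s|^3).
$$
Equation \eqref{sphere} reads $\Delta_Su=-Mu-(p-2)R$ with $M=md+(p-1)m(m-1)$. At $x_0$ this gives $M=dm^2t$, that is,
$$
1-t=(1-\theta)(1-\varepsilon),\qquad t\ge(3+\varepsilon)/4 .
$$
The tangent line to $s^2(1-s)$ at $s=t$ exceeds this function by $(s-t)^2(s+2t-1)$, which is nonnegative for $s\ge0$. Hence $\sum t_i^2(1-t_i)\le dt^2(1-t)$. Applying $\Delta_S$ to the equation, we get
\begin{equation}\label{bilap}
\Delta_S^2u(x_0)\ge M^2\Bigl(1-\frac{2(p-2)}d(1-t)\Bigr)\ge M^2\,\frac{5+3\varepsilon}8 .
\end{equation}
The last step is clear if $\theta\ge1$, and otherwise it follows from $2\theta(1-\theta)\le3/8$.

On a great circle through $x_0$, $u$ is a trigonometric polynomial of degree at most $m$ bounded by $1$. By Bernstein's inequality its fourth derivative is at most $m^4$. Therefore the mean of $u$ over the geodesic sphere of radius $r$ about $x_0$ equals
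$$
1-\frac{M}{2d}r^2+\frac{\mu}{24}r^4+O(r^6),\qquad \mu\le m^4 .
$$
Applying the radial Laplacian $\partial_r^2+(d-1)\cot r\,\partial_r$ twice, we find $d(d+2)\mu=3\Delta_S^2u(x_0)-2(d-1)M$. With \eqref{bilap} this implies
$$
1+\frac2d\ge\frac38t^2(5+3\varepsilon)-2t\varepsilon^2
\ge\frac{135+171\varepsilon-123\varepsilon^2-55\varepsilon^3}{128}\ge\frac{135+144\varepsilon}{128},
$$
where we used $t\ge(3+\varepsilon)/4$ and $\varepsilon\le1/5$. Since $2/d\le3/(2m+1)$, we arrive at $14m^2-89m+144\le0$. But this quadratic has negative discriminant.
\end{proof}

\section{Proof of Theorem~\ref{th:main}}\label{sec:main}

A solution in $\R{3}$ is also a solution in $\R{4}$, and the case $p>2$ is contained in Theorem~\ref{th:high}. So let $n=4$, $1<p<2$ and $m\ge2$. The four lemmas below concern arbitrary complex solutions.

\begin{lemma}\label{lem:simple}
A component $C$ of $\Gamma(u)$ which is not a line has multiplicity one.
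\end{lemma}

\begin{proof}
Near a smooth point of $C$ choose coordinates $(s,t,\rho')$ on $\PP^3$ with $Q=\{\rho'=0\}$ and $C=\{t=\rho'=0\}$. Expand a local equation of $u$ as $\sum c_{\alpha\beta}(s)t^\alpha(\rho')^\beta$, and let $d\ge1$ be the least value of $\alpha+2\beta$ that occurs. Choose $o\in C$ at which some $c_{\alpha\beta}$ with $\alpha+2\beta=d$ is not zero and $C$ is not tangent to a line of $Q$.

After a complex orthogonal transformation, $o$ is the origin of the chart $(\xi,\eta,\rho)$. Give these variables the degrees $1,1,2$. The lowest part of $t$ is a multiple of $y/z$, where $y$ is a linear form in $\zeta,\omega$ with both coefficients nonzero. We normalize $\scal{Dy}{Dy}=1$. The lowest part of $f$ is then $g(y/z,\rho)$, with $g$ of weighted degree $d$.

Now $z^{m-d}g(y,q)$ is the sum of the terms of $u$ with the largest $k$, so it is a solution. It is not divisible by $q$, hence $g$ contains $y^d$. Thus $d$ is the multiplicity of $C$, and in particular $d\le m$. Lemma~\ref{lem:vertex}(a) with $n_1=3$ gives $d=1$.
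\end{proof}

Call an edge of $\Pi(u)$ \emph{oblique} if it is not parallel to a side of the square. In the next three lemmas we fix an oblique edge and replace $u$ by its edge form. Then $i+\nu j$ is the same for all monomials of $U$, for some rational $\nu\ne0$. The zeros of $U$ in $\{\xi\eta\ne0\}$ form a nonempty union of disjoint curves $\eta=c\,\xi^\nu$. By Lemma~\ref{lem:simple} we have $\xi U_\xi=-\nu\eta U_\eta\ne0$ on these curves. Consequently $W\not\equiv0$, and
\begin{equation}\label{nozero}
u,\ W\text{ and }q\text{ have no common zero with }zw\zeta\omega\ne0 .
\end{equation}

\begin{lemma}\label{lem:ends}
The two ends of an oblique edge have the same pair $(|k|,|l|)$.
\end{lemma}

\begin{proof}
Let the ends be $(i_0,j_0)$ and $(i_1,j_1)$, with $j_0<j_1$. The polynomial $U(1,\eta)$ has $j_1-j_0$ nonzero roots. By \eqref{curv}, the form $H(1,\eta)\,d\eta/U(1,\eta)$ has residue $\nu-1$ at each of them. Let $\beta_0$ and $\beta_1$ be the limits of $\eta H/U$ at $\eta=0$ and $\eta=\infty$. The residue theorem gives
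$$
\beta_1-\beta_0=(\nu-1)(j_1-j_0)=(i_0+j_0)-(i_1+j_1).
$$
So $I=i+j+\beta$ takes the same value at both ends.

The polynomial $\xi\eta H$ depends linearly on $u$, and a term of weight $(k,l)$ contributes to it a multiple of $\xi^i\eta^j$. Hence $\beta$ is the value of $\xi\eta H/U$ for the vertex form. To compute it, note that $b=\xi\eta$ and $a=w=\rho-b$ at $z=1$.

First let $k\ge0$. For an outer vertex $V=K=0$, so $\beta=0$. For an inner vertex with form $\pi(a+\gamma b)$ we have $U=(\gamma-1)\pi b$ and $V=\pi$, and $(p-1)K=-2(1+\gamma)\pi$ by \eqref{pgamma}. So $\beta=2\gamma/(1-\gamma)=\tau-1$. If $k<0$, the factor $w^{|k|}$ adds $-2|k|$ to these values of $\beta$, while $i+j=m+|k|$. By \eqref{tausigma}, in all cases
$$
I=|l|\quad\text{(outer vertex)},\qquad I=|l|+1+c_1(|l|-|k|)\quad\text{(inner vertex)}.
$$
The second value is not an integer, since $0<|\tau|<1$. It is strictly increasing in $|l|$ when $|k|+|l|=m-2$. Thus $I$ determines $(|k|,|l|)$.
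\end{proof}

\begin{lemma}\label{lem:A}
If an edge joins $(k,l)$ to $(k,-l)$, where $k\ge0$ and $l\ge1$, then $(k,l)=(m-1,1)$.
\end{lemma}

\begin{proof}
We have $u=z^kg(\zeta,\omega,a)$ and
$$
W=z^{2k}\Psi,\qquad\Psi=2(g_\zeta g_\omega+kgg_a+ag_a^2).
$$
Put $d=m-k$, so that $d=l$ if the ends are outer and $d=l+2$ if they are inner. Assume that $d\ge2$. Setting $z=w=h$, we regard $g$ and $\Psi$ as forms of degrees $d$ and $2d-2$ on the plane with coordinates $[\zeta:\omega:h]$. Let us find their common zeros.

\emph{Points with $q=0$.} By \eqref{nozero}, only $[1:0:0]$ and $[0:1:0]$ can occur. If the ends are outer, $g$ does not vanish there. Suppose they are inner. At $\zeta=1$, the functions $g$ and $\Psi$ of $(a,\omega)$ vanish at the origin and have linear parts $P$ and $2\Phi$, which are independent by Lemma~\ref{lem:vertex}(b). So they generate the ideal $(h^2,\omega)$, and $[1:0:0]$ is an isolated common zero of multiplicity $2$. The same is true of $[0:1:0]$. Since every plane curve meets the conic $q=0$, in either case $g$ and $\Psi$ have finitely many common zeros.

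\emph{Points with $q\ne0$, $h=0$.} Suppose that $g$ vanishes at such a point. Choose complex orthonormal coordinates $y,y'$ in the $(\zeta,\omega)$-plane so that the point is $y=0$, $y'=1$. The lowest Taylor term of $u$ there is a solution $z^kg_0(y,a)$ in $\CC^3$, with $g_0$ nonconstant. By Lemma~\ref{lem:vertex}(a), $g_0=cy$, and so $\Psi=c^2\ne0$ at the point.

\emph{Points with $q\ne0$, $h\ne0$.} A common zero of this kind gives a curve $Y=\{(sh,s^{-1}h,\zeta,\omega):s\in\CC^*\}$ on the complex sphere $\Sigma=\{\scal xx=1\}$. It is a component of $\{u=W=0\}\cap\Sigma$, and its tangent vectors are not isotropic. Let $Z$ be a component of the surface $\{W=0\}\cap\Sigma$ containing $Y$; then $u\not\equiv0$ on $Z$. The normalization of $Z$ over a general point of $Y$ provides a holomorphic parametrization $x(s,t)$ in which $x(s,0)$ runs along $Y$ and $u=t^r$, $r\ge1$.

The gradient $Du-mux$ of $u|_\Sigma$ is tangent to $Z$ by \eqref{XW}. At a general point we can thus write it as $\alpha x_t+\beta x_s$. Its scalar square on $Z$ is $-m^2u^2$. With $E=\scal{x_t}{x_t}$, $F=\scal{x_t}{x_s}$ and $G=\scal{x_s}{x_s}$, we obtain
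$$
\alpha E+\beta F=rt^{r-1},\qquad \alpha F+\beta G=0,\qquad \alpha rt^{r-1}=-m^2t^{2r}.
$$
Therefore $r^2G=-m^2t^2(EG-F^2)$. So $G=0$ at $t=0$, which is impossible because $Y$ is not isotropic.

B\'ezout's theorem now gives $d(2d-2)=0$ for outer ends, and $d(2d-2)=4$ for inner ends. The first contradicts $d\ge2$, and the second contradicts $d=l+2\ge3$. Hence $d=l=1$.
\end{proof}

\begin{lemma}\label{lem:B}
No oblique edge joins $(k,l)$ to $(-k,-l)$ with $kl\ne0$.
\end{lemma}

\begin{proof}
Suppose there is such an edge. We may assume that $k,l>0$, and $k\ne l$ because the edge is oblique. The forms $u$, $W$, $a$, $b$ are invariant under the action $(s^lz,s^{-l}w,s^{-k}\zeta,s^k\omega)$ of $\CC^*$. The semistable set $\Omega\subset\PP^3$ is the complement of the lines $\{z=\omega=0\}$ and $\{w=\zeta=0\}$, and all its points are stable. The points of $Q\cap\Omega$ with $zw\zeta\omega=0$ form two orbits
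$$
\Lambda_+=\{w=\omega=0\}\cap\Omega,\qquad\Lambda_-=\{z=\zeta=0\}\cap\Omega .
$$

A monomial of weight $(k',l')$ vanishes along $\Lambda_\pm$ to order $(m\mp(k'+l'))/2$. So the vertex forms are the lowest order parts of $u$ along $\Lambda_\pm$. Also, $W=2(u_zu_w+u_\zeta u_\omega)$ vanishes on $\Lambda_+$. Indeed, for inner ends $u_z=u_\zeta=0$ there. For outer ends $u_w=u_\omega=0$ there, because $k\ne l$ implies that the edge has no lattice point with $k'+l'=k+l-2$.

Let $Z\subset\PP^3$ be a component of $\{W=0\}$ containing $\Lambda_+$, and let $\widetilde Z$ be the normalization of $Z\cap\Omega$. When all semistable points of a normal projective variety are stable, their orbit space is a normal projective variety \cite[Ch.~1]{MFK}. Thus the orbits in $\widetilde Z$ form a smooth connected projective curve $C$. The order of an invariant rational function along an orbit is a positive integer multiple of its order at the corresponding point of $C$. We examine $\varphi=u^2/q^m$ along an orbit in $\widetilde Z$.

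Suppose that $u\ne0$ on the orbit. Locally $\widetilde Z$ is the normalization of a branch of $\{W=0,\ u=1\}$. The flow of $X$ lifts to it and $Xq=m$, so $dq\ne0$ there. If $q\ne0$ on the orbit, it follows that $\varphi$ is unramified at the corresponding point of $C$. If $q=0$, then $q$ has order one and $\varphi$ has a pole.

Suppose that $u=q=0$ on the orbit. By \eqref{nozero} it lies over $\Lambda_+$ or $\Lambda_-$, and the ends are inner. The functions $a,b$ are coordinates transversal to $\Lambda_\pm$. The linear parts of $W$, $u$ and $q$ in these coordinates are nonzero multiples of $\Phi$, $P$ and $a+b$. By Lemma~\ref{lem:vertex}(b), $Z$ is smooth there, and both $u$ and $q$ have order one on it. As $m>2$, again $\varphi$ has a pole.

On the remaining orbits $\varphi=0$. Since there is an orbit over $\Lambda_+$, the map $\varphi:C\to\PP^1$ is nonconstant, and it is unramified over $\CC^*$. Such a map has exactly one pole. So $q$ vanishes on exactly one orbit of $\widetilde Z$, which lies over $\Lambda_+$, and it vanishes there to order one. In particular, $\Lambda_-\not\subset Z$. Since $b=0$ on $\Lambda_+$, the function $b/q$ has no poles on $C$ and is a constant $c$.

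If $c\notin\{0,1\}$, then $Z$ is the irreducible quadric $b=cq$, which contains $\Lambda_-$. So $Z$ is one of the planes $w=0$, $\omega=0$. As $X$ is tangent to $Z$, either $u_z=0$ on $\{w=0\}$ or $u_\zeta=0$ on $\{\omega=0\}$. Both fail for the vertex form $z^k\zeta^l$ or $z^k\zeta^l(a+\gamma b)$, and hence for $u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $u$ be a real solution. Any point $o\in\Gamma(u)$ can be made the origin of the chart $(\xi,\eta)$ by a \emph{real} orthogonal transformation. Complex conjugation changes the signs of the weights, so the Newton polygon of $U$ is symmetric about $(m/2,m/2)$.

By Lemmas~\ref{lem:ends}--\ref{lem:B} and the symmetries of the square, an oblique edge can only join the two lattice points adjacent to a corner of $[0,m]^2$. Consider the faces of the polygon on which a linear function of $(i,j)$ with positive coefficients attains its minimum. By the central symmetry, the edge from $(m,m-1)$ to $(m-1,m)$ is not among them. This leaves two possibilities.
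\begin{enumerate}
\item One of these faces is the edge from $(1,0)$ to $(0,1)$. Then $\Gamma(u)$ is reduced and smooth at $o$, and transversal to both lines of $Q$ through $o$.
\item The only such face is a vertex $(i,j)$. Then $U=\xi^i\eta^jU_1$ with $U_1(0,0)\ne0$, and $i,j\le m/2$ by the symmetry.
\end{enumerate}

If a component of $\Gamma(u)$ is not a line, all its points are of type (1), so it meets no other component. Since $\Gamma(u)$ is connected, it is then a smooth connected unramified $m$-sheeted covering of $\PP^1$. This is impossible for $m\ge2$.

Hence $\Gamma(u)$ consists of lines from both families. At a point where two of them cross, we are in case (2) with $1\le i,j\le m/2$. This vertex is not on the boundary of the square. So it is inner, which means that $\min(i,j)=1$. Thus $\Gamma(u)$ contains a line $\PP(L)$ with multiplicity one, where $L\subset\CC^4$ is an isotropic plane.

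Since $u|_L=0$ and $L^\perp=L$, the restriction $F$ of $X$ to $L$ is a vector field on $L$, homogeneous of degree $m-1$. The expression
$$
\Theta=\diver_L F\;\frac{x\wedge dx}{F\wedge x}
$$
is a rational $1$-form on $\PP(L)$ which does not depend on the choice of linear coordinates. Given $o\in\PP(L)$, choose coordinates as above, with $L=\{w=\omega=0\}$. Then $F=(u_w,u_\omega)$, and at $z=1$
$$
\Theta=\frac{u_{zw}+u_{\zeta\omega}}{\xi u_w-u_\omega}\,d\xi,\qquad \xi u_w-u_\omega=-U_\eta(\xi,0).
$$
So $\Theta$ is regular at $o$ unless $o$ is a crossing point. At a crossing point the vertex is $(i,1)$ with $1\le i\le m/2$. Its weight $(k,l)=(m-i-1,i-1)$ satisfies $k\ge l\ge0$, and therefore $k>l$ by Lemma~\ref{lem:vertex}(b). The lowest terms of $F$ at $\xi=0$ come from the vertex form $c\,z^k\zeta^l(zw+\gamma\zeta\omega)$. Hence
$$
\operatorname{Res}_o\Theta=\frac{k+1+\gamma(l+1)}{1-\gamma}=c_2(k-l)>0
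$$
by \eqref{tausigma}. There is at least one crossing point on $\PP(L)$, so the sum of the residues of $\Theta$ is positive. This contradicts the residue theorem.
\end{proof}

\section{Concluding remarks}

In section~\ref{sec:main}, the reality of $u$ entered only through the symmetry of the Newton polygon. It cannot be dispensed with.

\begin{proposition}\label{pro:example}
Let $m\ge3$, $n\ge3$ and $z,w=(x_1\pm\sqrt{-1}\,x_2)/\sqrt2$. The polynomial
$$
u=z^{m-2}\Bigl(zw-\frac{m-2}4(x_3^2+\dots+x_n^2)\Bigr)
$$
satisfies the complexified equation \eqref{plaplace} with
$$
p=1+\frac{(m-2)(n-3)-2}{3m-4}.
$$
\end{proposition}

\begin{proof}
We have $u=z^k(a+\gamma b)$ with $n_1=2$, $n_2=n-2$, $k=m-2$ and $\gamma=-k/2$. For $l=0$, the computation leading to \eqref{gamma} and \eqref{pgamma} is valid for any $n_2$ and $p$. Relation \eqref{gamma} holds, so $XW=(3m-4)z^kW$. The equation thus reduces to \eqref{pgamma}, which gives the stated value of $p$.
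\end{proof}

For $n=4$ and $m\ge5$ these exponents lie in $(1,4/3)$, and for large $n$ they exceed $2$. If $z$ and $w$ are regarded as real null coordinates, $u$ is a real polynomial solution in Minkowski space. A proof of the remaining cases of Conjecture~\ref{con} must therefore use that the inner product is definite.

\end{document}
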